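\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{proposition}[Theorem]{Proposition}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[Theorem]{Definition}
\newtheorem{remark}[Theorem]{Remark}
\newtheorem{pkt}[Theorem]{}

\newcommand{\sC}{{\mathcal C}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\fr}[1]{\langle #1\rangle}

\title{Cyclic coverings with a pure $(1,n)$-variation\\ of Hodge structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

We give a short elementary proof of J.~C.~Rohde's classification of the families of cyclic covers of $\bP^1$ with a pure $(1,n)$-variation of Hodge structures ($VHS$).

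These families are of interest because of complex multiplication. R.~Coleman \cite{Co} conjectured that in each genus $g\geq 4$ only finitely many curves have a Jacobian of $CM$ type. J.~de Jong and R.~Noot \cite{JN} disproved this for $g=4$ and $g=6$ by families of cyclic covers, and E.~Viehweg and K.~Zuo \cite{VZ} used a further family of genus 6 to construct Calabi-Yau 3-manifolds with complex multiplication. These examples share one property: up to complex conjugation only one eigenspace of the Galois group carries an indefinite Hermitian form, and its signature is $(1,n)$, where $n+3$ is the number of branch points. Rohde \cite{Ro} called such a $VHS$ pure. He showed that it leads to a dense set of $CM$ fibers, found examples of genus 5 and 7, and proved:

\begin{mainthm}[\cite{Ro}, Introduction, Theorem 3]
Up to equivalence, precisely 19 families $\sC\to\sP_n$ of cyclic covers of $\bP^1$ have a pure $(1,n)$-$VHS$. They are the families in the table of Section \ref{list}.
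\end{mainthm}

The proof in \cite{Ro}, Chapter 6, derives an integrality condition from the Torelli theorem and the local form of the Schwarz map. It then uses the solutions of this condition listed by P.~Deligne and G.~D.~Mostow \cite{DM}. A separate series of lemmas deals with the case in which the character of the indefinite eigenspace is not faithful. The list can also be deduced from the stronger theorem of B.~Moonen \cite{Mo} that exactly 20 families of cyclic covers yield special subvarieties. His proof uses the theory of Dwork and Ogus in mixed characteristic and, at one point, a computer.

The proof below needs only the dimensions of the eigenspaces, which are computed in Section \ref{covers}. It uses no period map, no earlier classification and no computer, and it treats all $n$ and all characters together. The main point is a one-line inequality in Section \ref{condition}. If the first eigenspace has no holomorphic forms, it says that the definite eigenspaces cannot pass from ``no holomorphic forms'' to ``no antiholomorphic forms'' when the character increases by 1. With only one indefinite pair, this determines the signs of all eigenspaces, and the branch indices can be read off from the characters $j\leq 7$. This is done in Section \ref{with}, after the remaining degrees $2,3,4,6$ have been treated in Section \ref{without}. Section \ref{list} completes the proof, and Section \ref{dimension} adds a consequence for Moonen's dimension condition.

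The sums of fractional parts which occur here are known in Ehrhart theory as the ages of the lattice points attached to a simplex. The idea of studying how ages behave under addition is taken from A.~Stapledon \cite{St}, Section 3, and Lemma \ref{three} is an inequality of the kind used there. The lower bound theorem of E.~Katz and A.~Stapledon (\cite{KS}, Theorem 7.20) suggested that this point of view should bound the degree. No result of these two papers is needed.

\section{Cyclic covers of the projective line}\label{covers}

\begin{pkt}
Let $n\geq 1$, $N:=n+3$ and $m\geq 2$. Fix branch indices $d=(d_1,\ldots,d_N)$ with
$$0<d_i<m,\qquad m\mid d_1+\ldots+d_N,\qquad \gcd(m,d_1,\ldots,d_N)=1,$$
and put $\mu_i:=d_i/m$. Let $\sP_n$ be the space of $N$ distinct ordered points $a_1,\ldots,a_N\in\bP^1$. The family $\sC\to\sP_n$ has as fibers the smooth projective curves $C$ given by
$$y^m=(x-a_1)^{d_1}\cdots(x-a_N)^{d_N}.$$
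Two families are \emph{equivalent} if they have the same degree $m$ and their branch indices differ by a permutation and a multiplication by a unit of $\Z/(m)$. This only renumbers the branch points and changes the generator of the Galois group.

Let $\psi(x,y)=(x,e^{2\pi i/m}y)$. For $j\in\Z/(m)$ let $\sL_j$ be the eigenspace of the $VHS$ on $H^1(C,\C)$ on which $\psi^*$ acts by $e^{-2\pi ij/m}$. Its \emph{type} is the pair of its Hodge numbers $(h_j^{1,0},h_j^{0,1})$. One has $\sL_0=0$. We call $\sL_j$ \emph{unitary} if $h_j^{1,0}=0$ or $h_j^{0,1}=0$.
\end{pkt}

\begin{definition}[\cite{Ro}, Section 4.4]
The family has a \emph{pure $(1,n)$-$VHS$} if there is a $k\in\Z/(m)$ such that $\sL_k$ has type $(1,n)$, $\sL_{-k}$ has type $(n,1)$, and $\sL_j$ is unitary for all $j\neq\pm k$. The case $k=-k$ is allowed.
\end{definition}

Let $\fr{t}:=t-\lfloor t\rfloor$. For $j\in\Z/(m)$ we define
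$$w(j):=\sum_{i=1}^N\fr{j\mu_i}.$$
This is an integer, which is positive for $j\neq 0$. Replacing $d$ by $ud$ for a unit $u$ replaces $w(j)$ by $w(uj)$. The following case of the Chevalley-Weil formula is classical.

\begin{lemma}\label{type}
For $j\neq 0$ the type of $\sL_j$ is $(w(j)-1,\,w(-j)-1)$.
\end{lemma}
\begin{proof}
Take a fiber with all $a_i\neq\infty$, and let $0<j<m$. The meromorphic 1-forms with character $j$ are the forms $f(x)y^{-j}dx$ with $f\in\C(x)$. At a point over $a_i$ with ramification index $e$, such a form has the order $e(\ord_{a_i}f-j\mu_i+1)-1$. So it is regular there if and only if $\ord_{a_i}f\geq\lfloor j\mu_i\rfloor$. Regularity over the other finite points means that $f$ has no further poles. Regularity over $\infty$ means $\deg f\leq j\sum\mu_i-2$. Thus the holomorphic forms correspond to
$$f=P\cdot\prod_i(x-a_i)^{\lfloor j\mu_i\rfloor},\qquad P\in\C[x],\quad \deg P\leq w(j)-2.$$
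Hence $h_j^{1,0}=w(j)-1$, and complex conjugation gives $h^{0,1}_j=h^{1,0}_{-j}$.
\end{proof}

\section{The necessary condition}\label{condition}

\begin{definition}
A residue $j\in\Z/(m)$ is \emph{low} if $w(j)\leq 1$, and \emph{high} if $-j$ is low. It is \emph{full} if no $j\mu_i$ is an integer, or equivalently if $w(j)+w(-j)=N$.
\end{definition}

Every unit is full. By Lemma \ref{type}, $\sL_j$ is unitary if and only if $j$ is low or high. The whole argument rests on the following observation.

\begin{lemma}\label{three}
If $a,b,c\in\Z/(m)$ are low and $a+b+c=0$, then none of them is full.
\end{lemma}
\begin{proof}
Otherwise $\fr{a\mu_i}+\fr{b\mu_i}+\fr{c\mu_i}$ is a positive integer for each $i$. Summing over $i$ gives $3\geq w(a)+w(b)+w(c)\geq N\geq 4$.
\end{proof}

\begin{pkt}\label{pure}
From here to the end of Section \ref{with} we assume that $\sC\to\sP_n$ has a pure $(1,n)$-$VHS$. By Lemma \ref{type}, there is an integer $k$ with $0<k\leq m/2$ such that:
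\begin{enumerate}
\item The residues which are neither low nor high are exactly $k$ and $-k$.
\item One has $\{w(k),w(-k)\}=\{2,N-2\}$. In particular $k$ is full.
\end{enumerate}
We distinguish two cases, according to whether some unit of $\Z/(m)$ is low.
\end{pkt}

\section{The families without a low unit}\label{without}

\begin{proposition}\label{A}
If no unit is low, then up to equivalence one has one of the following nine families:
$$\begin{array}{ll}
m=2: & (1,1,1,1),\\
m=3: & (1,1,2,2),\ (1,1,1,1,2),\ (1,1,1,1,1,1),\\
m=4: & (1,2,2,3),\ (1,1,2,2,2),\\
m=6: & (2,3,3,4),\ (2,2,2,3,3),\ (1,3,4,4).
\end{array}$$
\end{proposition}
\begin{proof}
No unit is high either, so every unit equals $\pm k$. Hence $k=1$ and $m\in\{2,3,4,6\}$. After replacing $d$ by $-d$ if necessary, $w(1)=2$, that is, $\sum d_i=2m$. For $m=2$ and $m=3$ the statement lists all partitions of $2m$ into at least four parts smaller than $m$.

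For $m=4$ and $m=6$ the residue $m/2\neq\pm k$ is its own negative, so $w(m/2)=1$. This says that exactly two $d_i$ are odd. If $m=4$, the other $d_i$ equal 2, and there are at least two of them. This gives the two stated families.

Let $m=6$. One of $w(2)$, $w(-2)$ equals 1, so at most three $d_i$ differ from 3. Since $N\geq 4$, some $d_i$ equals 3. If both odd indices equal 3, the even ones have the sum 6 and are $2,4$ or $2,2,2$. Otherwise there are exactly three other indices, and one of them is odd. They are prime to 3 and have the sum 9, so they are congruent to each other modulo 3. This leaves $(1,3,4,4)$ and its negative $(5,3,2,2)$.
\end{proof}

\section{The families with a low unit}\label{with}

\begin{pkt}
Now assume that some unit is low. Multiplying $d$ by this unit, we obtain
$$\mu_1+\ldots+\mu_N=1,\qquad\mbox{that is,}\qquad d_1+\ldots+d_N=m.$$
Among the equivalent tuples with this property we choose one for which $k$ is minimal, and we arrange that $\mu_1\leq\ldots\leq\mu_N$. The residue 1 is low and full. In particular $k\geq 2$.
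\end{pkt}

\begin{lemma}\label{signs}
Every $j$ with $0<j<k$ is low. Every $j$ with $k<j\leq m/2$ is high and satisfies
\begin{equation}\label{ceil}
\lceil j\mu_1\rceil+\ldots+\lceil j\mu_N\rceil=j+1.
\end{equation}
\end{lemma}
\begin{proof}
If $j$ is low, then $j+1$ is not high, by Lemma \ref{three} for $1$, $j$ and $-(j+1)$. Thus the successor of a low residue is low, unless it is $\pm k$. Starting at 1, this proves the first statement.

Let $k<j\leq m/2$. If $j$ were not high, it would be low. Since none of $j,j+1,\ldots,m-j$ equals $\pm k$, all of them would be low. But $m-j$ being low means that $j$ is high. Hence $j$ is high, and $1=w(-j)=\sum_i(\lceil j\mu_i\rceil-j\mu_i)$. This is \eqref{ceil}.
\end{proof}

\begin{lemma}\label{235}
One has $k\in\{2,3,5\}$. If $k\geq 3$, then $\mu_N=\frac12$. If $k=5$, then also $\mu_{N-1}=\frac13$.
\end{lemma}
\begin{proof}
Let $k\geq 3$. If $m=2k+1$, then 2 is a low unit. Multiplying $d$ by 2 would replace $k$ by $\lceil k/2\rceil<k$, since $2\lceil k/2\rceil\equiv\pm k$ modulo $m$. This contradicts our choice. So $m\geq 2k+2$ or $m=2k$. In both cases $k+1$ is high by Lemma \ref{signs}, where in the second case we use $-(k+1)\equiv k-1$. For $2\leq j<k$ the residues $j$, $k+1-j$ and $-(k+1)$ are therefore low. Lemma \ref{three} shows:
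$$\mbox{none of } 2,3,\ldots,k-1 \mbox{ is full.}$$
Since 2 is not full, some $\mu_i$ equals $\frac12$, and this must be $\mu_N$. Since $k$ is full, $k$ is odd. If $k\geq 5$, then 3 is not full, so one of the other $\mu_i$ equals $\frac13$. The remaining ones have the sum $\frac16$. Hence $\mu_{N-1}=\frac13$ and 5 is full, which forces $k=5$.
\end{proof}

\begin{proposition}\label{B}
If some unit is low, then up to equivalence one has one of the following ten families, where $m=\sum d_i$:
$$\begin{array}{ll}
k=2: & (1,1,1,1),\ (1,1,1,2),\ (1,1,1,1,1),\ (1,1,2,2),\ (1,2,2,2),\ (2,2,2,3),\\
k=3: & (1,1,1,3),\ (1,1,2,4),\ (1,2,2,5),\\
k=5: & (1,1,4,6).
\end{array}$$
\end{proposition}
\begin{proof}
We evaluate \eqref{ceil}, using that each summand is at least 1 and that $N\geq 4$.

\medskip\noindent
\emph{The case $k=2$.} For $m\leq 5$ the only partitions of $m$ into at least four parts are the first three tuples. Let $m\geq 6$. Then \eqref{ceil} for $j=3$ gives $N=4$. For $3\leq j\leq m/2$ it shows that at most $j-3$ of the $\mu_i$ exceed $1/j$. Thus
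$$\mu_4\leq\tfrac13,\qquad \mu_3\leq\tfrac14\ \mbox{ if } m\geq 8,\qquad \mu_2\leq\tfrac15\ \mbox{ and }\ \mu_1\leq\tfrac16\ \mbox{ if } m\geq 12.$$
Since $\frac13+\frac14+\frac15+\frac16<1$, we have $m\leq 11$. For $m=6,7,8$ all $d_i$ are at most 2. This gives $(1,1,2,2)$, $(1,2,2,2)$ and $(2,2,2,2)$, and the last tuple violates the gcd condition. For $m=9,10,11$ we have $d_4\leq 3$ and $d_3\leq 2$, which leaves only $(2,2,2,3)$.

\medskip\noindent
\emph{The case $k=3$.} Here $m\geq 6$ is even and $d_N=m/2$. For $m=6$ we obtain $(1,1,1,3)$. For $m\geq 8$, equation \eqref{ceil} for $j=4$ gives $N=4$, so that $m=8$ yields $(1,1,2,4)$. For $m\geq 10$ the equation for $j=5$ gives $\mu_3\leq\frac15$. So $m=10$ yields $(1,2,2,5)$, and $m=12$ yields $(2,2,2,6)$, which violates the gcd condition. For $m\geq 14$ the equation for $j=7$ gives $\mu_2\leq\frac17$. Then $\frac12=\mu_1+\mu_2+\mu_3\leq\frac17+\frac17+\frac15<\frac12$, which is absurd.

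\medskip\noindent
\emph{The case $k=5$.} Here $m\geq 10$ is divisible by 6. If $m\geq 14$, equation \eqref{ceil} for $j=7$ gives $8\geq 1+1+3+4$. Hence $m=12$, and we obtain $(1,1,4,6)$.
\end{proof}

\section{The complete list of examples}\label{list}

The table collects the families of Propositions \ref{A} and \ref{B}. The last column is computed by Lemma \ref{type}. The type of $\sL_{-j}$ is that of $\sL_j$ reversed, so it suffices to list $1\leq j\leq m/2$.

\begin{center}
\small
\begin{tabular}{|c||c|l|c|l|}\hline
number & degree & branch indices & genus & types of $\sL_1,\ldots,\sL_{\lfloor m/2\rfloor}$\\ \hline\hline
1 & 2 & 1 1 1 1 & 1 & $\mathbf{(1,1)}$\\ \hline
2 & 3 & 1 1 2 2 & 2 & $\mathbf{(1,1)}$\\ \hline
3 & 3 & 1 1 1 1 2 & 3 & $\mathbf{(1,2)}$\\ \hline
4 & 3 & 1 1 1 1 1 1 & 4 & $\mathbf{(1,3)}$\\ \hline
5 & 4 & 1 2 2 3 & 2 & $\mathbf{(1,1)},(0,0)$\\ \hline
6 & 4 & 1 1 2 2 2 & 3 & $\mathbf{(1,2)},(0,0)$\\ \hline
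7 & 6 & 2 3 3 4 & 2 & $\mathbf{(1,1)},(0,0),(0,0)$\\ \hline
8 & 6 & 2 2 2 3 3 & 4 & $\mathbf{(1,2)},(1,0),(0,0)$\\ \hline
9 & 6 & 1 3 4 4 & 3 & $\mathbf{(1,1)},(0,1),(0,0)$\\ \hline\hline
10 & 4 & 1 1 1 1 & 3 & $(0,2),\mathbf{(1,1)}$\\ \hline
11 & 5 & 1 1 1 2 & 4 & $(0,2),\mathbf{(1,1)}$\\ \hline
12 & 5 & 1 1 1 1 1 & 6 & $(0,3),\mathbf{(1,2)}$\\ \hline
13 & 6 & 1 1 2 2 & 4 & $(0,2),\mathbf{(1,1)},(0,0)$\\ \hline
14 & 7 & 1 2 2 2 & 6 & $(0,2),\mathbf{(1,1)},(2,0)$\\ \hline
15 & 9 & 2 2 2 3 & 7 & $(0,2),\mathbf{(1,1)},(1,0),(2,0)$\\ \hline
16 & 6 & 1 1 1 3 & 4 & $(0,2),(0,1),\mathbf{(1,1)}$\\ \hline
17 & 8 & 1 1 2 4 & 5 & $(0,2),(0,1),\mathbf{(1,1)},(0,0)$\\ \hline
18 & 10 & 1 2 2 5 & 6 & $(0,2),(0,1),\mathbf{(1,1)},(1,0),(0,0)$\\ \hline
19 & 12 & 1 1 4 6 & 7 & $(0,2),(0,1),(0,1),(0,1),\mathbf{(1,1)},(0,0)$\\ \hline
\end{tabular}
\end{center}

\begin{proof}[Proof of the Theorem]
By Propositions \ref{A} and \ref{B}, every family with a pure $(1,n)$-$VHS$ is equivalent to one in the table. Conversely, each row has exactly one non-unitary entry, and this entry is $(1,n)$. So each of the 19 families has a pure $(1,n)$-$VHS$. They are pairwise inequivalent, because the multiset of the numbers $\gcd(m,d_i)$ is invariant under equivalence and differs for any two rows of the same degree.
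\end{proof}

\begin{remark}
The numbers 4, 11 and 14 are the examples of \cite{JN}, and number 12 is that of \cite{VZ}. As noted in \cite{Mo}, all four already occur in the work of G.~Shimura. Multiplying the numbers 11, 12, 14, 15, 17, 18, 19 by $3,2,2,7,5,3,7$ respectively gives the branch indices used in \cite{Ro}, Section 6.3. The other rows agree with the lists there up to order, apart from the misprint 3 3 3 2 2 for number 8. The families called derived in \cite{Ro} are those for which $k$ is not a unit, namely 10, 13 and 16.
\end{remark}

\section{The dimension condition}\label{dimension}

This section is not needed for the Theorem. The Jacobians of an arbitrary family $\sC\to\sP_n$ lie in a special subvariety defined by the action of the Galois group. By \cite{Mo}, Section 3, its dimension is
$$\delta=\sum_{0<j<m/2}h^{1,0}_jh^{0,1}_j+\tfrac12\,h^{1,0}_{m/2}\big(h^{1,0}_{m/2}+1\big),$$
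where the last term is omitted for odd $m$. Moonen found 20 solutions of $\delta=n$ by computer, and his main theorem implies that there are no others. This consequence of his theorem now has an elementary proof, too. We do not recover his result that a family with $\delta>n$ is never special.

\begin{proposition}
One has $\delta=n$ exactly for the 19 families of Section \ref{list} and for the family of genus 2 curves given by $m=2$ and $N=6$.
\end{proposition}
\begin{proof}
For $m=2$ the genus $g$ satisfies $n=2g-1$, so $\delta-n=\frac12(g-1)(g-2)$. Let $m>2$. A pair $\pm j$ contributes to $\delta$ if and only if $\sL_j$ is not unitary, and a pure $(1,n)$-$VHS$ has $\delta=n$. By the Theorem it suffices to show that $\delta=n$ implies purity.

Assume first that $\sL_1$ is not unitary. Its type $(p,q)$ satisfies $p+q=n+1$, so it contributes $pq\geq n$. Hence $\delta=n$ forces $\{p,q\}=\{1,n\}$ and leaves no room for another non-unitary pair.

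Otherwise we may assume $w(1)=1$. Since $w(m-1)=N-1$, there is a least $j>0$ with $w(j)\geq 2$. The sum of the inequalities $\fr{j\mu_i}\leq\fr{(j-1)\mu_i}+\mu_i$ is $w(j)\leq 2$, so all of them are equalities. Thus $j$ is full and $\sL_j$ has type $(1,n)$. It contributes $n$ to $\delta$; this also holds for $j=m/2$, where $n=1$. Again there is no other non-unitary pair.
\end{proof}

\end{document}
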